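# Random slow manifolds beyond the spectral gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known constructions of random slow manifolds require the fast dynamics to contract for every realization of the noise. For dissipative slow–fast systems with Brownian or α-stable noise, we replace this requirement by negativity of the top Lyapunov exponent of the frozen fast equation. The fast variable can then be eliminated pathwise, with exponentially small error, for times of order $\varepsilon^{-q}$, where $q$ is any number below a critical exponent $q_*>0$. For a scalar fast variable the Lyapunov condition always holds, and $1+q_*$ is the smallest positive zero of the frozen moment Lyapunov exponents. These results are sharp. Systems of FitzHugh–Nagumo type have no invariant graph for any small $\varepsilon>0$: graphs fold after a time $\varepsilon^{-q_*+o(1)}$, and the attractor has thickness $\exp(-\varepsilon^{-q_*+o(1)})$.

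## 1. Introduction

Consider, on the fast time scale,
$$dx=\varepsilon f(x,y)\,dt,\qquad dy=g(x,y)\,dt+dL_t,\qquad z=(x,y)\in\mathbb R^n\times\mathbb R^m. \tag{1.1}$$
Here $L$ is a two-sided Lévy process with $\mathbb Ee^{iu\cdot L_1}=e^{-\sigma^\alpha|u|^\alpha}$, where $0<\alpha\le2$ and $\sigma>0$ are fixed. The case $\alpha=2$ is Brownian motion. A random slow manifold is an invariant random graph $y=h(\theta_t\omega,x)$ that tracks all solutions exponentially fast. It reduces (1.1), path by path, to an equation for $x$ alone.

### Previous results

Fenichel's deterministic theory [1] was extended to random systems by Schmalfuss and Schneider [2], Wang and Roberts [3], and Fu, Liu and Duan [4]. Yuan, Hu, Liu and Duan [5] treated α-stable noise with $1<\alpha<2$; see [6, 7] for later extensions. These works need a gap condition. In [5], for example, $g=Fy+g_2(x,y)$ with $\operatorname{Lip}g_2$ smaller than the decay rate of $e^{Ft}$. The persistence theorem of Li, Lu and Bates [8] concerns uniformly small random perturbations of normally hyperbolic manifolds. The approaches in [9, 10] give concentration near a deterministic manifold or approximate reductions.

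The gap condition excludes every bistable fast equation, including that of the FitzHugh–Nagumo system. Such equations do contract on average, because noise synchronizes them (Crauel and Flandoli [11]; Flandoli, Gess and Scheutzow [12]). However, their finite-time Lyapunov exponents are positive with positive probability [13, 14], with large deviations described by moment Lyapunov exponents [15, 16].

In skew products, average contraction suffices for an invariant graph [17]. In (1.1) the fast variable feeds back on the slow one. To our knowledge it was not known whether average contraction then produces a slow manifold. This paper answers that question.

### Setting

Let $f,g$ be smooth and $1$-periodic in each coordinate of $x$. As usual, a bounded region of slow variables is covered by modifying the coefficients outside it and rescaling $x$. Throughout we assume that, for some $K,c>0$ and $\beta>1$,
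$$|Df|\le K,\qquad |Dg|+|D^2g|\le K(1+|y|^\beta),\qquad \langle D_yg\,v,v\rangle\le(K-c|y|^\beta)|v|^2. \tag{H}$$
No constant is assumed small. Condition (H) describes superlinear dissipation, such as the cubic term of the standard models, rather than the globally Lipschitz class of [5].

Equation (1.1) is solved pathwise by subtracting $L$. It generates a cocycle $\Phi^\varepsilon_t(\omega)=(X_t^\varepsilon,Y_t^\varepsilon)$ of smooth injective local diffeomorphisms over the ergodic shift $\theta_t$. Let $\mathcal F_{s,t}$ be generated by the noise increments on $[s,t]$, and put $\mathcal F_t=\mathcal F_{-\infty,t}$. Solutions start at time $0$ unless stated otherwise.

The *frozen flow* is $\varphi^x_t=Y^0_t(x,\cdot)$. It has a stationary law $\mu_x$ (Section 2) and top Lyapunov exponent
$$\lambda(x)=\lim_{t\to\infty}\frac1t\int\mathbb E\log\|D\varphi_t^x(y)\|\,\mu_x(dy).$$
Put $N_t(x)=\sup_y\|D\varphi^x_t(y)\|\le e^{Kt}$ and, with $\sup\emptyset=0$,
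$$q(x)=\sup\{q>0:\ \mathbb EN_t(x)^q<1\text{ for some }t\},\qquad q_*=\inf_xq(x).$$

The *attractor* and its *thickness* are
$$\mathcal A^\varepsilon(\omega)=\bigcap_{t>0}\Phi^\varepsilon_t(\theta_{-t}\omega)(\mathbb R^{n+m}),\qquad d^\varepsilon=\max\{|y-y'|:(x,y),(x,y')\in\mathcal A^\varepsilon\}.$$
The attractor need not be a graph, so we use McShane's Lipschitz envelope. With $M_\varepsilon=1/(\varepsilon|\log\varepsilon|)$, define
$$h_i^\varepsilon(\omega,x)=\min_{(x',y')\in\mathcal A^\varepsilon(\omega)}\big(y_i'+M_\varepsilon|x-x'|\big),\qquad i=1,\dots,m.$$
This Lipschitz function depends only on the past of the noise. The *reduced equation* is
$$\dot{\bar x}=\varepsilon f\big(\bar x,h^\varepsilon(\theta_t\omega,\bar x)\big). \tag{1.2}$$

### New results

**Theorem A (all dimensions).** *Assume $\lambda(x)<0$ for every $x$. Then $q_*>0$. For each $0<q<q_*$ there are $\gamma,C>0$ such that, for all small $\varepsilon>0$, there exist a stopping time $\tau$, a random variable $W$ and a process $R_t$ with*
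$$\mathbb P(\tau\le t)\le Ct\varepsilon^q,\qquad \mathbb EW^q+\sup_t\mathbb ER_t^q\le C,$$
*for which (a)–(c) hold almost surely.*

(a) *Any two solutions satisfy $|y_t-y_t'|\le R_t|x_t-x_t'|+We^{-\gamma t}$ for $1\le t\le\tau$.*

(b) *For every solution of (1.1) there is a solution of (1.2) with*
$$|x_t-\bar x_t|+|y_t-h^\varepsilon(\theta_t\omega,\bar x_t)|\le We^{-\gamma t},\qquad 1\le t\le\tau.$$

(c) *For $0<t\le\tau$, the map $\Phi_t^\varepsilon$ sends the graph of any smooth periodic $1$-Lipschitz function onto the graph of a smooth $R_t$-Lipschitz function.*

*Moreover, as $\varepsilon\to0$:*

(d) $\mathbb P\big(d^\varepsilon\le\exp(-\varepsilon^{-q})\big)\to1$.

(e) *Almost surely, $\mathcal A^0$ is the graph of a Lipschitz function $h^0$, and $\sup_x|h^\varepsilon-h^0|=O(\varepsilon)$.*

For $m=1$ define the moment Lyapunov exponent and its critical value by
$$\Lambda_x(p)=\lim_{t\to\infty}\frac1t\log\sup_y\mathbb E\big(\partial_y\varphi_t^x(y)\big)^p,\qquad \kappa(x)=\sup\{p>0:\Lambda_x(p)<0\}.$$

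**Theorem B (scalar fast variable).** *Let $m=1$, and assume only (H).*

(a) *For every $x$ we have $\lambda(x)<0$ and $\kappa(x)>1$. Also, $\kappa(x)<\infty$ if and only if $g_y(x,y)>0$ for some $y$.*

(b) $q(x)=\kappa(x)-1$.

(c) *Let $1\le p<1+q_*$. For each deterministic initial point, Theorem A(b) holds for that one solution with $\mathbb P(\tau\le t)\le Ct\varepsilon^p$ and $\mathbb EW^p\le C$. The constants do not depend on the initial point.*

Since $p>1$ is allowed, each given solution is tracked over the whole slow time scale $t=O(1/\varepsilon)$ with probability tending to one. This holds for every noise intensity and every shape of the nullcline $g=0$.

Let $\mathcal T^\varepsilon$ be the first time at which $\Phi^\varepsilon_t(\{y=0\})$ ceases to be the graph of a smooth function.

**Theorem C (sharpness and nonexistence).** *Let $n=m=1$, and suppose that $g_y>0$ somewhere, so that $0<q_*<\infty$. Assume that $f_y\ge c_0>0$ everywhere, and that $g_x<0$ on $I\times\mathbb R$, where $I$ is an open interval containing a minimizer $x_*$ of $\kappa$.*

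(a) *For every small $\varepsilon>0$, almost surely $d^\varepsilon>0$, and there is no family of continuous functions $h_t:\mathbb R\to\mathbb R$, $t\ge0$, whose graphs are forward invariant under (1.1).*

(b) *As $\varepsilon\to0$, we have $\mathbb E\mathcal T^\varepsilon=\varepsilon^{-q_*+o(1)}$ and, in probability,*
$$\frac{\log\mathcal T^\varepsilon}{\log(1/\varepsilon)}\to q_*,\qquad \frac{\log\log(1/d^\varepsilon)}{\log(1/\varepsilon)}\to q_*.$$

**Corollary D.** *For any $\sigma>0$, $\alpha\in(0,2]$ and $a_1,a_2\in\mathbb R$, the FitzHugh–Nagumo system*
$$dx=\varepsilon(y+a_1-a_2x)\,dt,\qquad dy=(y-y^3-x)\,dt+dL_t$$
*has no invariant continuous random graph over $\mathbb R$ when $\varepsilon>0$ is small. After periodic modification outside a large interval of $x$, it satisfies Theorems A–C. Its critical exponent satisfies $q_*\to0$ as $\sigma\to0$ and $q_*\to\infty$ as $\sigma\to\infty$.*

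Thus, with weak noise, the manifold folds somewhere before the slow variable moves appreciably. With strong noise it outlives any prescribed power of $1/\varepsilon$.

The mechanism is as follows. Rare noise paths stretch a graph until its slope is of order $1/\varepsilon$, and the slow drift then overturns it. For $m=1$, a given solution experiences this at rate about $\varepsilon^{\kappa}$. The stretched piece has initial length about $\varepsilon$, so it happens somewhere at rate about $\varepsilon^{\kappa-1}$.

The proofs adapt the synchronization scheme of [12], the cone method of inertial manifold theory [18], random difference equations [19], and Birkhoff's twist argument [20, 21].

## 2. A priori estimates

Constants $C,c>0$ may change from line to line and never depend on $\varepsilon\in[0,1]$. Solutions are global, since $v=y-L$ satisfies $|v|'\le K|v|+\sup_x|g(x,L_t)|$.

Let $\Delta$ denote the difference of two solutions driven by the same noise, possibly with different values of $\varepsilon$. It is absolutely continuous in time. Put $\rho=\max(|y|,|y'|)$. At least a quarter of the segment $[y,y']$ has norm at least $\rho/2$. Hence (H) and periodicity give
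$$|\Delta y|'\le(K-c_1\rho^\beta)|\Delta y|+K(1+\rho^\beta)\min(|\Delta x|,\sqrt n). \tag{2.1}$$
For large $|\Delta y|$ the right side is at most $-c|\Delta y|^{1+\beta}$. So there is a deterministic $D\ge1$ with
$$|\Delta y_t|\le D\max(1,t^{-1/\beta}),\qquad |\Delta y_t|\le\max(D,|\Delta y_0|). \tag{2.2}$$
When $|\Delta y|\ge(K/c_1)|\Delta x|$, the right side of (2.1) is at most $K(|\Delta x|+|\Delta y|)$. Therefore
$$|\Delta y_t|\le Ce^{Ct}\Big(|\Delta y_0|+\sup_{s\le t}|\Delta x_s|\Big). \tag{2.3}$$
For equal values of $\varepsilon$, Gronwall's inequality applied to $\max(|\Delta y|,(K/c_1)|\Delta x|)$ gives
$$|\Delta z_t|\le Ce^{Ct}|\Delta z_0|,\qquad |\Delta x_t-\Delta x_0|\le C\varepsilon e^{Ct}|\Delta z_0|. \tag{2.4}$$

Fix the reference solution $y^\circ_t=\varphi^0_t(0)$, and put $H_t=\int_0^t(1+|y_s^\circ|^\beta)\,ds$. Let $V(y)=(1+|y|^2)^{\alpha/4}$. The generator of $L$ applied to $V$ is bounded, and $g\cdot\nabla V\le(C-c|y|^\beta)V$. By Itô's formula, $V(y_t^\circ)e^{cH_t-Ct}$ is a supermartingale, so
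$$\mathbb Ee^{cH_t}\le e^{Ct}. \tag{2.5}$$
Since $|f|\le C(1+|y|)$ and $\beta>1$, (2.2) shows that every solution satisfies
$$\int_0^t|\dot x_s|\,ds\le C\varepsilon(1+H_t). \tag{2.6}$$

For $t\ge1$, every solution is within $D$, in the $y$-coordinate, of the reference solution restarted at time $t-1$. This gives tightness, and hence the existence of $\mu_x$. It also shows that $\mathcal A^\varepsilon$ is compact modulo periods. The set $\mathcal A^\varepsilon$ consists of the points whose solutions exist for all negative times, so it is invariant. The map $x\mapsto X_t^\varepsilon(x,0)$ is the identity plus a continuous periodic map, so it is onto. By compactness, $\mathcal A^\varepsilon$ meets every fibre $\{x\}\times\mathbb R^m$.

We also use the *support property*: a frozen solution follows any continuous, piecewise smooth path from its initial point, within any given uniform error on a finite interval, with positive probability. Indeed, such a path solves the equation for some continuous noise path, and solutions depend continuously on the noise in the uniform norm. Moreover, $L$ is uniformly close to any continuous path from $0$ with positive probability. For $\alpha<2$, this follows by making the small jumps negligible with Doob's inequality and approximating the path by the remaining, independent compound Poisson process.

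## 3. From a negative exponent to uniform contraction

By submultiplicativity, independence of increments and Jensen's inequality, $\mathbb EN_t(x)^q\to0$ whenever $0<q<q(x)$.

**Lemma 1.** *If $\lambda(x)<0$, then $q(x)>0$.*

*Proof.* We drop $x$ from the notation. Let $y_t$ be the stationary solution whose initial value has law $\mu$ and is independent of the noise. By monotone convergence there are $T,r,M>0$ such that the bounded stationary sequence
$$F_k=\max\Big(-M,\ \log\sup_{|y-y_{kT}|\le r}\|D\varphi_T(\theta_{kT}\omega)(y)\|\Big)$$
has negative mean. By Birkhoff's ergodic theorem, $S_k=\sum_{i<k}F_i\to-\infty$ with positive probability. On that event, induction shows that the ball about $y_0$ of radius $re^{-\max_jS_j}$ is mapped at time $kT$ into the ball about $y_{kT}$ of radius $re^{S_k-\max_jS_j}$. Hence some deterministic open ball $B$ satisfies $\mathbb P(\operatorname{diam}\varphi_t(B)\to0)>0$.

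Next choose a path from $0$ that ends at the centre of $B$ at time $t_0$. Let it rest during $[1,t_0-1]$ at a point so distant that $K-c|y|^\beta\le-1$ within distance $D+1$ of that point. With positive probability $\varphi_t(0)$ follows this path closely. Then (2.2) gives $\operatorname{diam}\varphi_{t_0}(\mathbb R^m)\le De^{K-(t_0-2)}$. For large $t_0$ it follows that $\mathbb P(\varphi_{t_0}(\mathbb R^m)\subset B)>0$. By independence, $\operatorname{diam}\varphi_t(\mathbb R^m)\to0$ with positive probability.

The variable $\operatorname{diam}\varphi_t(\theta_{-t}\omega)(\mathbb R^m)$ has the same law as $\operatorname{diam}\varphi_t(\mathbb R^m)$, and it decreases to a limit $\delta(\omega)$. Thus $\mathbb P(\delta=0)>0$. Since $\delta(\theta_s\omega)\le e^{Ks}\delta(\omega)$ for $s\ge0$, ergodicity gives $\delta=0$ almost surely. So $\operatorname{diam}\varphi_t(\mathbb R^m)\to0$ in probability.

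Finally, the chain rule gives
$$\log N_{kT}\le\sum_{i<k}\Big(F_i+(KT+M)\mathbf 1\{\operatorname{diam}\varphi_{iT}(\mathbb R^m)>r\}\Big).$$
Hence $\mathbb E\log N_{kT}<0$ for large $k$. As $N_{kT}$ is bounded, $\mathbb EN_{kT}^q<1$ for small $q>0$. ∎

Define the Lipschitz constant at a point by
$$a_t^\varepsilon(\omega;x,y)=\sup_{y'\ne y}\frac{|Y^\varepsilon_t(x,y')-Y_t^\varepsilon(x,y)|}{|y'-y|},$$
so that $N_t(x)=\sup_ya^0_t(x,y)$. Write $N_t=\sup_xN_t(x)$.

**Lemma 2.** *The function $q(\cdot)$ is lower semicontinuous. Moreover, let $\delta>0$.*

(i) *If $0<q<q_*$, then $\mathbb EN_t^q\to0$, and there are $T\ge1$ and $\varepsilon_0>0$ with $\mathbb E\sup_{0\le\varepsilon\le\varepsilon_0}\sup_za_T^\varepsilon(z)^q\le\delta$.*

(ii) *If $p\ge1$ and $\sup_y\mathbb Ea_t^0(x,y)^p\to0$ for every $x$, then there are $T\ge1$ and $\varepsilon_0>0$ with $\sup_{0\le\varepsilon\le\varepsilon_0}\sup_z\mathbb Ea_T^\varepsilon(z)^p\le\delta$.*

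*Proof.* Consider the solutions from $(x,y)$ and $(x,y')$. By (2.4), $|\Delta y_1|\le C_0|\Delta y_0|$ and $|\Delta x_1|\le C_0\varepsilon|\Delta y_0|$. At time $1$, both fast coordinates lie within $D$ of $y_1^\circ$, and both slow coordinates lie within $C\varepsilon(1+H_1)$ of $x$. The derivative $D_yY_t^\varepsilon(\theta_1\omega)$ is bounded and jointly continuous in $(\varepsilon,x,y)$. Therefore, for fixed $t$ and $\hat x$,
$$a_{t+1}^\varepsilon(\omega;x,y)\le C_0\,a^0_t\big(\theta_1\omega;\hat x,Y_1^\varepsilon(x,y)\big)+o(1). \tag{3.1}$$
Here $o(1)$ is a bounded random variable that does not depend on $y$ and tends to $0$ for each $\omega$ as $(\varepsilon,x)\to(0,\hat x)$. The constant $C_0$ does not depend on $t$.

Let $0<q<q(\hat x)$. By (3.1) with $\varepsilon=0$ and dominated convergence, there are $t$ and a neighbourhood $O$ of $\hat x$ with $\mathbb E\sup_{x\in O}N_t(x)^q<1$. This proves semicontinuity. By submultiplicativity the same expectation tends to $0$ as $t\to\infty$, and a finite cover gives $\mathbb EN_t^q\to0$ for $q<q_*$. Applying (3.1) again, with compactness of the torus, we get
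$$\limsup_{\varepsilon\to0}\ \sup_za^\varepsilon_{t+1}(z)\le C_0N_t(\theta_1\omega).$$
Taking $t$ large proves (i).

For (ii), note that $Y_1^\varepsilon$ is independent of the noise after time $1$. So (3.1) gives
$$\limsup_{(\varepsilon,x)\to(0,\hat x)}\ \sup_y\mathbb Ea_{t+1}^\varepsilon(x,y)^p\le C_0^p\sup_y\mathbb Ea_t^0(\hat x,y)^p.$$
The function $t\mapsto\sup_y\mathbb Ea_t^0(x,y)^p$ is submultiplicative by the Markov property. As before, a finite cover shows that it tends to $0$ uniformly in $x$. A second use of the last display proves (ii). ∎

## 4. Proof of Theorem A

Lemmas 1 and 2 give $q_*>0$. Fix $0<q<q_*$. By Lemma 2(i), we can choose $T\ge1$ and $\varepsilon_0,\delta_0>0$ so that the i.i.d. variables
$$A_k=\delta_0+\sup_{\varepsilon\le\varepsilon_0}\sup_za_T^\varepsilon(\theta_{kT}\omega;z)$$
satisfy
$$A_k\ge\delta_0,\qquad \mathbb E\big[(4A_k)^q\mid\mathcal F_{kT}\big]\le\tfrac12. \tag{4.1}$$
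For two solutions, put $\xi_k=|\Delta x_{kT}|$ and $\eta_k=|\Delta y_{kT}|$. By (2.4) there is $B\ge1$ such that, for $kT\le t\le(k+1)T$,
$$|\Delta x_t|\ge\xi_k-B\varepsilon(\xi_k+\eta_k),\qquad|\Delta y_t|\le B(\xi_k+\eta_k),\qquad \eta_{k+1}\le A_k\eta_k+B\xi_k. \tag{4.2}$$

Define random cone apertures by $r_0=1$ and $r_{k+1}=2(A_kr_k+B)$. By (4.1), $\sup_k\mathbb Er_k^q<\infty$; use Minkowski's inequality if $q\ge1$ and subadditivity if $q<1$. Also, $W_0=\sup_{k\ge0}\prod_{i<k}4A_i$ satisfies $\mathbb EW_0^q\le2$. Set
$$\nu=\min\{k:4Br_k>M_\varepsilon\},\qquad\tau=\min(\nu T,\varepsilon^{-q}),\qquad\gamma=\frac{\log2}T,$$
and let $R_t=4Br_k$ for $t\in(kT,(k+1)T]$. Then $R_t\le M_\varepsilon$ for $t\le\tau$. A union bound gives $\mathbb P(\tau\le t)\le Ct(\varepsilon|\log\varepsilon|)^q$. Running the construction with a slightly larger $q$ removes the logarithm.

**(a)** Let $e_k=(\eta_k-r_k\xi_k)_+$ and $k<\nu$. For small $\varepsilon$ we have $B\varepsilon r_k\le1/4$ and $4B^2\varepsilon\le\delta_0$, and hence $B\varepsilon r_{k+1}\le A_k$. By (4.2), $|\Delta x_t|\ge\xi_k/2-B\varepsilon e_k$ on $[kT,(k+1)T]$. Therefore
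$$\eta_{k+1}\le\tfrac12r_{k+1}\xi_k+A_ke_k\le r_{k+1}\xi_{k+1}+2A_ke_k.$$
The same calculation at intermediate times gives the second inequality in
$$e_{k+1}\le2A_ke_k,\qquad |\Delta y_t|\le R_t|\Delta x_t|+2Be_k\quad(kT<t\le(k+1)T). \tag{4.3}$$
Since $e_1\le D$, we get $e_k\le CW_02^{-k}$ for $1\le k\le\nu$. Times $t\in[1,T]$ are covered by (2.2). This proves (a) with $W=CW_0$.

**(b)** Let $1\le t\le\tau$. Every $(x',y')\in\mathcal A^\varepsilon(\theta_t\omega)$ is the value of a solution at time $t$, so
$$|y'-y_t|\le M_\varepsilon|x'-x_t|+We^{-\gamma t}.$$
Some such point has $x'=x_t$. The definition of $h^\varepsilon$ therefore yields $|y_t-h^\varepsilon(\theta_t\omega,x_t)|\le\sqrt m\,We^{-\gamma t}$.

The vector field in (1.2) has Lipschitz constant at most $\varepsilon K(1+\sqrt mM_\varepsilon)\le\gamma/2$. Solve (1.2) backward from $\bar x_\tau=x_\tau$. Gronwall's inequality gives
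$$|x_t-\bar x_t|\le C\varepsilon W\int_t^\tau e^{-\gamma s}e^{\gamma(s-t)/2}\,ds\le C\varepsilon We^{-\gamma t}.$$
Since $\varepsilon M_\varepsilon\le1$, assertion (b) follows after multiplying $W$ by a constant.

**(c)** Two points on the initial graph have $e_0=0$. By (4.3), they satisfy $|\Delta y_t|\le R_t|\Delta x_t|$ up to time $\tau$. The image is thus a smooth $n$-dimensional submanifold whose secants and tangents lie in this cone. It projects onto $\mathbb R^n$, as in Section 2, so it is a smooth graph.

**(d)** By (a), $d^\varepsilon(\theta_t\omega)\le We^{-\gamma t}$ for $1\le t\le\tau$. Choose $q<q_1<q_2<q_*$, apply this with exponent $q_2$ at time $t=\varepsilon^{-q_1}$, and use stationarity.

**(e)** Extend $A_k$ to $k\in\mathbb Z$, and put $\bar r_k=B\sum_{j\ge0}\prod_{i=k-j}^{k-1}A_i$. This stationary sequence has finite $q$-th moment. For $\varepsilon=0$, iterate the last inequality of (4.2) from $k=-\infty$. It shows that $\mathcal A^0(\theta_{kT}\omega)$ is the graph of an $\bar r_k$-Lipschitz function $h^0(\theta_{kT}\omega,\cdot)$.

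For a solution in $\mathcal A^\varepsilon$, put $u_k=|y_{kT}-h^0(\theta_{kT}\omega,x_{kT})|\le D$. Compare it on $[kT,(k+1)T]$ with the frozen solution from the same point. By (2.3) and (2.6),
$$u_{k+1}\le A_ku_k+C\varepsilon(1+\bar r_{k+1})\big(1+H_T(\theta_{kT}\omega)\big).$$
The coefficient of $\varepsilon$ is stationary with finite logarithmic moment, and products of the $A_k$ decay exponentially. Hence $u_0\le C(\omega)\varepsilon$, with $C(\omega)$ finite and independent of $\varepsilon$ and of the solution. Once $M_\varepsilon\ge\bar r_0$, the definition of $h^\varepsilon$ gives $|h_i^\varepsilon-h_i^0|\le C(\omega)\varepsilon$. ∎

## 5. Proof of Theorem B

Fix $x$ and write
$$U_t(y)=\partial_y\varphi_t(y)=\exp\int_0^tg_y(x,\varphi_s(y))\,ds,\qquad m_t(p)=\sup_y\mathbb EU_t(y)^p.$$
Let $Q=Q_p$ be the kernel $QF(y)=\mathbb E[U_1(y)^pF(\varphi_1(y))]$.

**Lemma 3.** *Let $p\ge0$. For every sufficiently large interval $J=(-j,j)$:*

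(i) *$Q=Q'+Q''$ with nonnegative kernels satisfying $Q'(y,\cdot)\le C\,\mathrm{Leb}|_J$ and $Q''(y,\mathbb R)\le1/2$ for all $y$;*

(ii) *$Q(y,\cdot)\ge c\,\mathrm{Leb}|_J$ for all $y\in\bar J$.*

*Proof.* Let $0<\delta\le1/2$. On an event $\Omega'$ we write $L_t=L'_t+\zeta\psi_t$ for $t\in[0,1]$. Here $\psi$ is nondecreasing, vanishes on $[0,1-\delta]$, and has $\psi_1=1$. Given $\Omega'$, the variable $\zeta$ is independent of $(L',\psi)$ and has a bounded, continuous, positive density. The construction is as follows.

- For $\alpha=2$, take $\Omega'=\Omega$, $\zeta=L_1-L_{1-\delta}$ and $\psi_t=(t-1+\delta)_+/\delta$.
- For $\alpha<2$, split off the compound Poisson process whose Lévy density is that of $L$ truncated at height $M$. Let $\Omega'$ be the event that it jumps in $(1-\delta,1)$. Let $\zeta$ be the first such jump, and let $\psi$ be the indicator of the times from that jump on. Then $\mathbb P(\Omega')\to1$ as $M\to\infty$.

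In both cases
$$\partial_\zeta\varphi_1(y)=\int (U_1/U_s)\,d\psi_s\in(0,e^K].$$

For (i), take $\delta=1/2$. Let $Q'$ be the contribution of the event $\Omega'\cap\{\sup|L'|\le M',\,|\zeta|\le M'\}$, whose probability is at least $1-e^{-pK}/2$ for suitable $M,M'$. On this event, (2.2) keeps all solutions in a fixed compact interval during $[1/2,1]$. So $\partial_\zeta\varphi_1$ is bounded below, and a change of variables proves (i).

For (ii), work on $\Omega'\cap\{\sup|L'|\le1\}$, which has positive probability. For $y\in\bar J$ and $|\zeta|\le M'$, the solution stays in a compact set independent of $\delta$. Hence $U_1\ge c$ and $|\varphi_1(y)-\zeta|\le C_J+C_{J,M'}\delta$. Take $M'$ large and then $\delta$ small. As $\zeta$ ranges over $[-M',M']$, the value $\varphi_1(y)$ then covers $J$, with derivative at most $e^K$. This proves (ii). ∎

Put $b_k(p)=\int_JQ^k\mathbf 1_J\,dy$. Expand $(Q'+Q'')^k$ according to the first and last occurrences of $Q'$. Since $Q'Q^iQ'1\le Cb_{i+1}(p)$, we obtain
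$$m_k(p)\le Ck\sum_{i=0}^k2^{i-k}b_i(p). \tag{5.1}$$

**Proof of (a).** Lemma 3 with $p=0$ gives $Q_0^2(y,\cdot)\ge c\,\mathrm{Leb}|_J$ for all $y$. By Doeblin's theorem, the laws of $\varphi_k(j)$ and $\varphi_k(-j)$ are exponentially close in total variation. As $\varphi_k$ is increasing,
$$b_k(1)=\mathbb E|\varphi_k(J)\cap J|\le\int_J\big[\mathbb P(\varphi_k(-j)<u)-\mathbb P(\varphi_k(j)<u)\big]du\le Ce^{-ck}.$$
By (5.1), $\Lambda(1)<0$. Jensen's inequality gives $\lambda\le\Lambda(1)<0$.

The function $\Lambda$ is convex and vanishes at $0$. It is finite on $[0,\infty)$, by Lemma 3(ii) and the bound $U_t\le e^{Kt}$. Hence $\kappa>1$, with $\Lambda<0$ on $(0,\kappa)$ and $\Lambda>0$ on $(\kappa,\infty)$.

If $g_y(x,\cdot)\le0$, then $\Lambda\le0$, so $\kappa=\infty$. Otherwise $g_y\ge a>0$ on some open interval. Fix a nondegenerate compact subinterval. By the support property and compactness, a solution starting in the subinterval stays in the interval for unit time and ends in the subinterval with probability at least $c$. Iterating gives $\Lambda(p)\ge pa+\log c$, so $\kappa<\infty$.

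**Proof of (b).** If $0<q<q(x)$, then $b_k(q+1)\le|J|\,\mathbb EN_k(x)^q$ is bounded. By (5.1), $\Lambda(q+1)\le0$. Thus $q(x)\le\kappa-1$.

For the converse, use $\partial_yU_k=U_k\int_0^kg_{yy}U_s\,ds$. We have $U_s\le e^KU_i$ on $[i,i+1]$. By (H), for any $q>0$,
$$(U_{i+1}/U_i)^q\int_i^{i+1}|g_{yy}|\,ds\le\sup_{v\ge0}e^{q(K-cv)}K(1+v)<\infty.$$
Hence $|\partial_yU_k^q|\le C\sum_{i<k}U_i^{q+1}(U_k/U_{i+1})^q$. Integrating over a bounded interval $J'$ and using the Markov property gives
$$\mathbb E\sup_{J'}U_k^q\le m_k(q)+C|J'|\sum_{i<k}m_i(q+1)\,m_{k-i-1}(q). \tag{5.2}$$
If $q+1<\kappa$, the right side tends to $0$. The set $\varphi_1(\mathbb R)$ is an interval of length at most $D$, independent of the later noise. Therefore $\mathbb EN_{k+1}(x)^q\to0$, and $q(x)\ge\kappa-1$.

**Proof of (c).** We first verify the hypothesis of Lemma 2(ii). By (b), $p<\kappa(x)$ for every $x$. Split the difference quotients defining $a_k^0(x,y)$ into three ranges, with $M$ a large integer.

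- If $|y'-y|>2^k$, the quotient is at most $D2^{-k}$.
- If $2^{i-1}<|y'-y|\le2^i$ with $-Mk<i\le k$, it is at most four times the average of $U_k$ over $[y-2^i,y+2^i]$. By Jensen's inequality, this average has $p$-th moment at most $m_k(p)$.
- If $|y'-y|\le2^{-Mk}$, we use (5.2) with $q=p$.

Consequently,
$$\sup_y\mathbb Ea_k^0(x,y)^p\le C2^{-kp}+Ck\,m_k(p)+Ck\,2^{-Mk}e^{K(p+1)k}\longrightarrow0.$$
So Lemma 2(ii) applies. For the given solution $z_t$, put $A_k=\delta_0+a_T^\varepsilon(\theta_{kT}\omega;z_{kT})$. Then (4.1) holds with exponent $p$, and (4.2) holds for $z$ paired with any other solution. The proofs of Theorem A(a) and (b) for such pairs use only these properties. ∎

## 6. Folding

Assume the hypotheses of Theorem C. An *essential curve* is a continuous map $\Gamma:\mathbb R\to\mathbb R^2$ with $\Gamma(a+1)=\Gamma(a)+(1,0)$. Its images under the flow are essential, so they meet every vertical line.

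**Proposition 4.** *Let $q>q_*$. There is $C$ such that, for all small $\varepsilon$ and $\ell=C|\log\varepsilon|$, there is an event $E\in\mathcal F_{-\ell,\ell}$ with $\mathbb P(E)\ge\varepsilon^q$ on which the following holds. There are a time $t_*\in[0,\ell-1]$ and a disc $\mathbb D$ of radius $\varepsilon^C$ such that every essential curve at time $-\ell$ carries two distinct solutions $u^\pm$ with these properties:*

(i) *The solutions $u^+$ and $u^-$ lie on one vertical line at some time in $[t_*,t_*+1]$, and they stay in $I\times\mathbb R$ until then.*

(ii) *The disc $\mathbb D$ lies within distance $1$ of $u^+_{t_*}$. Every solution with $z_{t_*}\in\mathbb D$ is directly below $u^+$ at some time in $[t_*,t_*+1]$, and directly above $u^-$ at some time in that interval.*

*Proof.* Along a solution of (1.1), write $U_t=\exp\int_0^tg_y(z_s)\,ds$. A bar denotes the average of a coefficient over the segment joining two solutions.

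**Step 1: choice of constants.** Since $\kappa(x_*)=q_*+1$, we can fix $p$ with $\kappa(x_*)<p<q+1$. Choose $J$ large enough for Lemma 3 at $x_*$. By (2.2), we may also require that, with probability at least $0.9$, all solutions started at time $-1$ have $y_0\in J$.

Since $\Lambda_{x_*}(p)>0$, (5.1) shows that $b_k(p)$ is unbounded. By Lemma 3(ii), $Q^T\mathbf 1_J\ge3$ on $\bar J$ for some integer $T$. By Fatou's lemma, $\mathbb E[U_T^p\mathbf 1_J(y_T)]$ is lower semicontinuous in $(\varepsilon,z_0)$. Hence there is a compact interval $I_2\subset I$ about $x_*$, of length less than $1$, such that for small $\varepsilon$
$$\mathbb E\big[U_T^p\mathbf 1_J(y_T)\big]\ge2\qquad\text{whenever }z_0\in I_2\times\bar J. \tag{6.1}$$
Let $I_1$ be the middle third of $I_2$. Put $k_0=\lceil p\log_2(1/\varepsilon)\rceil$ and $\ell_1=k_0T+1$.

By (2.2), solutions with $y_0\in J$ stay within $D_J=\max(D,|J|)$ of $y_t^\circ$, and the strip $|y-y_t^\circ|\le D_J+1$ is forward invariant. Choose $\chi(t)=C_1(1+|y_t^\circ|^\beta)$ so that it bounds $4(|f|+|Df|+|Dg|+|D^2g|)$ on this strip. By (2.5), for a large constant $b$ the stopping time
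$$\tau_1=\inf\Big\{t:\int_0^t\chi\ge b|\log\varepsilon|\Big\}$$
satisfies $\mathbb P(\tau_1\le\ell_1)\le\varepsilon^p$. Before $\tau_1$, distances between solutions in the strip grow by a factor of at most $\varepsilon^{-b}$, and slow coordinates move by $O(\varepsilon|\log\varepsilon|)$. Set
$$r=\varepsilon^{b+1},\qquad\vartheta=\varepsilon^{b+2}.$$

**Step 2: preparation.** Let $\ell=C|\log\varepsilon|\ge\ell_1$ with $C$ large. We claim that there is $G\in\mathcal F_{-\ell,0}$ with $\mathbb P(G)\ge1/2$ on which all solutions started at time $-\ell$ satisfy the following.

- **(G1)** $y_0\in J$, and $|x_t-x_0|\le|I_1|$ on $[-\ell,0]$.
- **(G2)** If $x_0=x_0'$, then $|y_0-y_0'|\le\varepsilon^{4b+4}$.
- **(G3)** If $x_0$ and $x_0'=x_0+r$ lie in $I_1$, then $cr\le y_0-y_0'\le Cr$.

Property (G1) has probability at least $0.9-o(1)$, by the choice of $J$, (2.5) and (2.6). Property (G2) has probability $1-o(1)$, by Theorem A(a).

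For (G3), fix $s\ge2$. By Theorem A(a), with probability at least $0.9-o(1)$ all pairs satisfy
$$|\Delta y_{-s}|\le C_2|\Delta x_{-s}|+\varepsilon^{4b+4},$$
where $C_2$ does not depend on $s$. For the pairs in (G3), inequality (2.4) then gives $\Delta x_{-s}=r(1+o(1))$ and $|\Delta y_{-s}|\le2C_2r$. It also gives the upper bound in (G3).

Let $\Psi^\varepsilon=Y^\varepsilon_s(\theta_{-s}\omega)$. On $I_2\times\mathbb R$ we have
$$|\partial_y\Psi^0|\le N_s(\theta_{-s}\omega),\qquad \partial_x\Psi^0=\int_{-s}^0e^{\int_t^0g_y}g_x\,dt\le\int_{-1}^0e^{\int_t^0g_y}g_x\,dt\le-\Xi.$$
The random variable $\Xi>0$ does not depend on $s$, because during $[-1,0]$ these frozen solutions lie in a compact set determined by the noise on $[-2,0]$.

Choose $c>0$ with $\mathbb P(\Xi\ge3c)\ge0.9$. Then use Lemma 2 to choose $s$ with $\mathbb P(2C_2N_s\le c)\ge0.9$. At time $-s$ our pairs lie in a compact rectangle over $I_2$ that does not depend on $\varepsilon$, and $\Psi^\varepsilon\to\Psi^0$ in $C^1$ there. On the intersection of these events,
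$$y_0'-y_0\le(-3c+c+o(1))r.$$
The total failure probability is at most $0.4+o(1)$, which proves the claim.

**Step 3: a secant becomes almost vertical.** Work on $G$, conditionally on $\mathcal F_0$. Consider the image at time $0$ of the line $\{y=0\}$ started at time $-\ell$. For $0\le j\le j_0=\lfloor|I_1|/r\rfloor$, let $z^j$ be the solution through its highest point over $\min I_1+jr$. Put $\xi_j=x^{j+1}-x^j$ and $\eta_j=y^j-y^{j+1}$. Then
$$\dot\xi_j=\varepsilon\bar f_x\xi_j-\varepsilon\bar f_y\eta_j,\qquad\dot\eta_j=-\bar g_x\xi_j+\bar g_y\eta_j. \tag{6.2}$$
Let $\tau_2$ be the first time $t\ge0$ at which $\xi_j\le\vartheta\eta_j$ for some $j$. By (G3), $\tau_2>0$. Put $S=\min(\tau_1,\tau_2,k_0T)$.

Up to time $S$ all slow coordinates lie in $I_2$, so $\bar g_x<0$. While $\xi_j>0$, we thus have $\eta_j\ge cr\exp\int_0^t\bar g_y>0$. Since $\xi_j\ge\vartheta\eta_j$, the quantity $\xi_j$ cannot vanish. Moreover,
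$$\int_0^t|\bar g_y-g_y(z^j)|\le Cr\varepsilon^{-b}\int_0^t\chi=o(1).$$
Hence $\eta_j\ge crU^j_t$ on $[0,S]$, where $U^j$ is computed along $z^j$.

This has two consequences. First, $\sum_j\eta_j=y^0-y^{j_0}\le2D_J$, so $r\sum_jU_t^j\le C$. Second, $\dot\xi_j\le\varepsilon K\xi_j-\varepsilon c_0\eta_j$ and $\xi_j>0$ give $\int_0^tU^j\le C/\varepsilon$. Since $\dot U^j\le KU^j$, it follows that $U_t^j\le C/\varepsilon$. Combining the two bounds,
$$r\sum_{j<j_0}(U_S^j)^p\le C\varepsilon^{1-p}. \tag{6.3}$$

Now put
$$Z_k=2^{-k}r\sum_{j<j_0}(U_{kT}^j)^p\,\mathbf 1_J(y^j_{kT}),\qquad\nu=\lceil S/T\rceil\le k_0.$$
By (6.1), $Z_{k\wedge\nu}$ is a submartingale, and $Z_0\ge|I_1|/2$. By (6.3) and $U^j_{\nu T}\le e^{KT}U^j_S$, we have $Z_\nu\le C\varepsilon^{1-p}2^{-\nu}$. Optional stopping gives
$$c\varepsilon^{p-1}\le\mathbb E[2^{-\nu}\mid\mathcal F_0]\le\varepsilon^p+\mathbb P(\nu<k_0\mid\mathcal F_0).$$
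The time $\tau_1$ is independent of $\mathcal F_0$. Therefore the event $E=G\cap\{\tau_2\le k_0T,\ \tau_1>\ell_1\}$ satisfies
$$\mathbb P(E)\ge\tfrac12(c\varepsilon^{p-1}-2\varepsilon^p)\ge\varepsilon^q.$$

**Step 4: the crossing.** On $E$ put $t_*=\tau_2$. For some $j$, at that time
$$z^j-z^{j+1}=(-\vartheta\rho,\rho),\qquad c\varepsilon^{2b+1}\le\rho\le C\varepsilon.$$
Put $\delta=\vartheta\rho/8\ge c\varepsilon^{3b+3}$. Let $\mathbb D$ be the disc of radius $\varepsilon^C\le\delta$ about the midpoint of these two points.

Given an essential curve at time $-\ell$, choose solutions $u^+$ and $u^-$ on it whose slow coordinates at time $0$ equal those of $z^j$ and $z^{j+1}$. By (G2), at time $t_*$ they are within $\varepsilon^{3b+4}\le\delta$ of $z^j$ and $z^{j+1}$, respectively.

Let $z_{t_*}\in\mathbb D$. At time $t_*$, each of the differences $u^+-u^-$, $u^+-z$ and $z-u^-$ has $\Delta y>0$ and $w=\Delta x/\Delta y\in[-3\vartheta,0)$. The ratio solves
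$$\dot w=\varepsilon\bar f_y+(\varepsilon\bar f_x-\bar g_y)w-\bar g_xw^2.$$
While $-1\le w<0$, this gives $|w|'\le-\varepsilon c_0+\chi|w|$. Hence, for $t\le t_*+1$,
$$|w_t|\exp\Big(-\int_{t_*}^t\chi\Big)\le3\varepsilon^{b+2}-c_0\varepsilon^{b+1}(t-t_*).$$
So $|w|$ stays below $3\varepsilon^2$ and reaches $0$ within time $3\varepsilon/c_0<1$. Distinct solutions never meet, so $\Delta y$ remains positive. This proves the three crossings. By (G1) and Step 1, the solutions $u^\pm$ stay over $I_2$. ∎

## 7. Proof of Theorem C

Fix $q>q_*$. Translates of $E$ to disjoint windows of length $2\ell$ are independent. Almost surely, infinitely many of them occur in the future and in the past.

**Nonexistence.** Suppose that forward invariant continuous graphs exist. At the start of a future window in which $E$ occurs, restrict the graph to $I_2$ and extend it to a continuous periodic graph. The solutions $u^\pm$ start over $I_2$, and hence on the original graph. They later lie on one vertical line, which is a contradiction.

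**Lifetime.** By Proposition 4(i), $\mathcal T^\varepsilon$ is at most $2\ell$ times a geometric variable with success probability at least $\varepsilon^q$. Thus $\mathbb E\mathcal T^\varepsilon\le2\ell\varepsilon^{-q}$. By Theorem A(c), $\mathbb P(\mathcal T^\varepsilon\le t)\le Ct\varepsilon^{q'}$ for every $0<q'<q_*$. These bounds prove both assertions about $\mathcal T^\varepsilon$.

**Thickness.** Suppose that $E$ occurs in a window contained in $(-\infty,0]$, and let $z$ be a solution through the corresponding disc. We claim that $z_0$ lies on a vertical segment with both endpoints in $\mathcal A^\varepsilon(\omega)$.

Let $\Gamma_t(a)$ be the solution started from $(a,0)$ at a time $-t'$ before the window. We first show that $z_0$ lies vertically between two points of $\Gamma_0$. This is trivial if $z$ is on the curve, so suppose it is not. Continue $z$ backward. Either it exists down to time $-t'$, or its fast coordinate becomes unbounded. In both cases there is a time, no later than the disc time, at which $z$ is strictly above or strictly below the entire curve.

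From that time on, let $\Theta_t(a)$ be the continuous argument of $\Gamma_t(a)-z_t$, normalized by $\Theta_t(+\infty)=0$. It is jointly continuous in $(t,a)$, including at $a=\pm\infty$. In particular, $\Theta_t(-\infty)$ is a constant odd multiple of $\pi$.

For a vertical difference vector, the angular velocity equals $-\varepsilon\bar f_y\le-\varepsilon c_0$. The coefficients are locally bounded, so the angular velocity is also negative near the vertical. Hence $\Theta_t(a)$ can cross the levels $\pi/2+\pi\mathbb Z$ only downward. There are two cases.

- Suppose $z$ was above the curve. Initially $\Theta\in(-\pi,0)$, so $\Theta<\pi/2$ forever. When $u^+=\Gamma(a)$ is directly above $z$, we must have $\Theta(a)\le-3\pi/2$, and this inequality persists. Since $\Theta_0(+\infty)=0$, the function $\Theta_0$ takes both values $-3\pi/2$ and $-\pi/2$.
- Suppose $z$ was below the curve. Initially $\Theta\in(0,\pi)$, so $\Theta<3\pi/2$ forever and $\Theta(-\infty)=\pi$. When $u^-=\Gamma(a)$ is directly below $z$, we must have $\Theta(a)\le-\pi/2$, and this persists. So $\Theta_0$ takes both values $-\pi/2$ and $\pi/2$.

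In both cases $\Gamma_0$ has points directly above and directly below $z_0$. As $t'\to\infty$, these points accumulate in $\mathcal A^\varepsilon(\omega)$. This proves the claim.

On the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$, the union of the vertical segments with endpoints in $\mathcal A^\varepsilon$ has area at most $d^\varepsilon$. By the claim, it contains the image of the disc. Therefore $d^\varepsilon>0$ almost surely.

Suppose now that the window lies in $[-S,0]$. By Proposition 4(ii) and (2.2), the fast coordinates of solutions through the disc stay within $2D$ of the reference solution started at time $-S$. Their Jacobians $\exp\int(\varepsilon f_x+g_y)$ are thus at least $\exp(-CH_S(\theta_{-S}\omega))$. The flow is injective on the cylinder, so
$$d^\varepsilon\ge\varepsilon^{2C}\exp\big(-CH_S(\theta_{-S}\omega)\big).$$
Take $S=\varepsilon^{-q_1}$ with $q_1>q$. With probability tending to one, such a window exists and $H_S\le CS$, by (2.5). Then $d^\varepsilon\ge\exp(-C\varepsilon^{-q_1})$. As $q_1>q>q_*$ were arbitrary, this bound and Theorem A(d) complete the proof. ∎

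## 8. Proof of Corollary D

Let $q(u,v)$ be the exponent of the frozen drift $uy-y^3-v$, where $0\le u\le1$. It is lower semicontinuous, by Lemma 2 with $(u,v)$ as slow variables, made periodic outside a compact set.

Fix a noise path and let $|v|\to\infty$. Comparison in the equation for $y-L$ shows that the solution from $0$ satisfies $\inf_{[1,2]}|y_t|\to\infty$, uniformly in $u$. All other solutions are within a constant of it on $[1,2]$. This constant does not depend on $v$, which cancels in differences. Hence $N_2(u,v)\to0$. Since $N_2(u,v)\le e^2$, dominated convergence gives
$$q(u,v)\to\infty\quad\text{as }|v|\to\infty,\text{ uniformly in }u. \tag{8.1}$$

So $q(1,\cdot)$ attains its minimum $q_*$ at some $x_*$. In both equations, replace $x$ on the right side by a smooth periodic function equal to $x$ on a large interval about $x_*$. After rescaling $x$, the hypotheses of Theorem C hold with $\beta=2$. The two solutions used in the nonexistence proof stay over $I_2$, where the coefficients are unchanged. That proof therefore applies to the unmodified system as well.

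For large $\sigma$, put $A=\sigma^{\alpha/(\alpha+2)}$, $y=A\tilde y$ and $t=\tilde t/A^2$. This gives noise intensity $1$ and parameters $u=A^{-2}$, $v=A^{-3}x$, and it does not change the exponent. By Theorem B, $q(0,v)=\infty$. Semicontinuity and (8.1) then give $q_*\to\infty$ as $\sigma\to\infty$.

For small $\sigma$, take $x=0$. There is $\delta>0$ such that, if $\sup_{[0,1]}|L|\le\delta$, every point of $[-\frac14,\frac14]$ is reached at time $1$ by a solution that starts in $[-\frac14,\frac14]$ and stays in $[-\frac12,\frac12]$. Indeed, this holds with strict margins when $L=0$. Let $\pi_\sigma$ be the probability of this event; it tends to $1$ as $\sigma\to0$. Since $g_y\ge1/4$ on $[-\frac12,\frac12]$, concatenating such solutions backward gives $\mathbb P(N_k(0)\ge e^{k/4})\ge\pi_\sigma^k$. Hence $q_*\le4\log(1/\pi_\sigma)\to0$. ∎
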